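# A short proof of Marrakchi's characterization of weak identity excluding groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marrakchi proved that a locally compact group is weak identity excluding if and only if every affine isometric action with almost fixed points is evanescent, if and only if every affine isometric action splits uniquely into an evanescent part and an irreducible part. We give a simpler proof, over both the real and the complex numbers. One application of the Krein–Milman theorem replaces the disintegration of representations and cocycles. A telescoping series replaces the spectral construction of a non-unique splitting.

## 1. The theorem

Let $G$ be a σ-compact locally compact group. Hilbert spaces are real or complex. We identify a continuous affine isometric action $\xi\mapsto\pi(g)\xi+c(g)$ on $H$ with its cocycle $c$.

The continuous cocycles of $\pi$ form a Fréchet space $Z^1(\pi)$ under uniform convergence on compact sets. The coboundaries $\partial\xi:g\mapsto \xi-\pi(g)\xi$ form a subspace $B^1(\pi)$. The action has *almost fixed points* exactly when $c\in\overline{B^1(\pi)}$, and we then call $c$ an *almost coboundary*.

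Following [Ma], consider the left ideal
$$\mathcal I(c)=\{T\in\pi(G)' : Tc\in B^1(\pi)\}.$$
The cocycle $c$ is *irreducible* if $\mathcal I(c)=0$, and *evanescent* if $\mathcal I(c)$ is weakly dense in $\pi(G)'$. It can be both only when $H=0$.

For a closed invariant subspace $V$ with orthogonal projection $P_V$, write $c_V=P_Vc$, a cocycle on $V$. If $c$ is an almost coboundary, so is $c_V$. If $c$ is irreducible, so is $c_V$, because $S\mapsto SP_V$ embeds $\mathcal I(c_V)$ in $\mathcal I(c)$.

A *decomposition* of $c$ is an invariant orthogonal splitting $H=V\oplus W$ with $c_V$ evanescent and $c_W$ irreducible. Either summand may be zero.

The group $G$ is *weak identity excluding* (WIE) if every irreducible representation of $G$ with almost invariant vectors is trivial.

**Theorem.** *Over either scalar field, the following are equivalent.*

- (i) *$G$ is WIE.*
- (ii) *Every affine isometric action of $G$ with almost fixed points is evanescent.*
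- (iii) *Every affine isometric action of $G$ has a unique decomposition into an evanescent part and an irreducible part.*

*If $G$ is second countable, the equivalence also holds with all Hilbert spaces required to be separable.*

### Previous work

Irreducible actions were studied systematically by Bekka, Pillon and Valette [BPV]. Arano, Isono and Marrakchi [AIM] introduced evanescence. They observed that a decomposition always exists and that evanescent actions have almost fixed points.

For second countable groups and separable spaces, the theorem is the main result of Marrakchi [Ma, Theorem A]. His is the only earlier proof I know. It has two substantial steps.

- For (i)⇒(ii), he writes $\pi$ as a direct integral of irreducible representations and disintegrates $c$ into a measurable field of continuous cocycles. He passes the approximation by coboundaries to almost every fibre, and then truncates a measurable field of fixed points.
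- For (iii)⇒(i), he introduces a Hilbert space of square-integrable cocycles, using an estimate from [EO], and takes the polar decomposition of the coboundary operator. He builds a cocycle from an orthonormal family in the domain of the inverse square root of a Laplacian, and computes which operators send this cocycle to a coboundary.

### What is new

We replace both steps.

- For (i)⇒(ii), we need only one irreducible representation. We find it by minimizing an affine function on a state space (Lemma 1). No direct integral or measurable field occurs.
- For (iii)⇒(i), we show by telescoping that *every* almost coboundary becomes evanescent after taking the direct sum with a suitable evanescent cocycle (Lemma 2). No Laplacian, square-integrable cocycle or polar decomposition occurs.

Neither argument uses separability, which is why σ-compactness suffices. The short formal implication (ii)⇒(iii) is Marrakchi's.

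## 2. Standard facts

We use four known facts. The proof in [Ma] uses them too, apart from one direction of (A). Their short proofs are included in Section 5.

**(A)** (Guichardet; see [BHV, §2.12].) *Suppose $\pi$ has no nonzero invariant vector. Then $\pi$ has almost invariant vectors if and only if $B^1(\pi)$ is not closed.*

Fix a probability density $m\in L^1(G)$ with $m>0$ almost everywhere and $m=m^*$. To obtain one, average any strictly positive density with its adjoint.

**(B)** (Compare [BHV, Proposition G.4.2].) *Suppose a unitary representation $\sigma$ has no nonzero invariant vector. Then $\sigma$ has almost invariant vectors if and only if the spectrum of $\sigma(m)$ meets $(1-\frac1n,1)$ for every $n\ge1$.*

**(C)** *Being WIE does not depend on the scalar field.*

For a cocycle $c$, define the closed invariant subspaces
$$N=N(c)=\bigcap_{T\in\mathcal I(c)}\ker T,\qquad E=N^\perp .$$

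**(D)** (The canonical decomposition of [AIM].) *The cocycle $c_E$ is an evanescent almost coboundary, and $c_N$ is irreducible. If $c_V$ is evanescent, then $V\subset E$. In particular, $c$ is evanescent if and only if $N(c)=0$.*

## 3. Two lemmas

The first lemma is a form of the classical fact that the spectrum of a C\*-algebra is a Baire space [Di, 3.4.13]. We prove it directly, by the argument of Bauer's minimum principle [Ba].

**Lemma 1.** *Let $\pi$ be a representation of a C\*-algebra $A$ on a complex Hilbert space $H\ne0$, and let $x_1,x_2,\ldots\in A$. Suppose that no $\pi(x_n)$ vanishes on a nonzero closed invariant subspace. Then $A$ has an irreducible representation $\sigma$ with $\sigma(x_n)\neq0$ for all $n$.*

*Proof.* After adjoining a unit, we may assume that $A$ and $\pi$ are unital. Fix a unit vector $\xi\in H$.

Let $A_n$ be the closed two-sided ideal generated by $x_n$. The common kernel of $\pi(A_n)$ is invariant, so it is zero by hypothesis. An approximate unit of $A_n$ therefore converges strongly to $1$ on $H$. Choose $a_n\in A_n$ with $0\le a_n\le1$ and $\langle\pi(1-a_n)\xi,\xi\rangle<2^{-n}$.

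On the weak\* compact convex set of states of $A$, the function
$$F(\omega)=\sum_{n\ge1}\omega(1-a_n)\in[0,\infty]$$
is affine and lower semicontinuous. It is less than $1$ at the vector state of $\xi$. So its minimum is attained and is less than $1$, and the minimizers form a compact face.

By Krein–Milman this face has an extreme point $\omega$, which is then a pure state. Since $F(\omega)<1$, we have $\omega(a_n)>0$ for all $n$. The GNS representation $\sigma$ of $\omega$ is irreducible and vanishes on no $A_n$. Hence $\sigma(x_n)\ne0$ for all $n$. ∎

**Lemma 2.** *For every almost coboundary $b\in Z^1(\pi)$ there is an evanescent cocycle $e\in Z^1(\pi^{\oplus\infty})$ such that $b\oplus e$ is evanescent.*

*Proof.* Choose compact sets $Q_1\subset Q_2\subset\cdots$ whose interiors cover $G$. Put $b_0=0$. For $n\geq 1$, choose a coboundary $b_n$ with $\|b-b_n\|\le4^{-n}$ on $Q_{n+1}$, and put $e_n=2^n(b_n-b_{n-1})$.

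For $n\ge2$ we have $\|e_n\|\le5\cdot2^{-n}$ on $Q_n$. So $e=(e_1,e_2,\dots)$ is a continuous cocycle for $\pi^{\oplus\infty}$, and
$$b=\sum_{n\ge1}2^{-n}e_n .$$

Each $e_n$ is a coboundary, so $\mathcal I(e)$ contains all coordinate projections. Thus $N(e)=0$.

Likewise, $\mathcal I(b\oplus e)$ contains the projections onto the coordinates $n\ge1$. It also contains the bounded equivariant operator
$$(\xi_0,\xi_1,\xi_2,\dots)\longmapsto\Big(\xi_0-\sum_{n\ge1}2^{-n}\xi_n,\ 0,\ 0,\dots\Big),$$
which annihilates $b\oplus e$. These operators have common kernel zero, so $N(b\oplus e)=0$. By (D), both cocycles are evanescent. ∎

Direct sums of coboundaries are the basic evanescent examples in [AIM], and weighted sums of their coordinates appear in the proof of [Ma, Theorem B]. The difference here is that we prescribe the weighted sum $b$ first, so we never have to determine the ideal $\mathcal I$.

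## 4. Proof of the theorem

**(i)⇒(ii).** Suppose some almost coboundary is not evanescent. Projecting it onto $N$ and using (D), we get an *irreducible* almost coboundary $c\in Z^1(\pi)$ on a space $H\neq0$. We show that $G$ is not WIE.

By (C) it suffices to find a suitable unitary representation. We may also assume that $H$ is complex. Indeed, a real $c$ remains an almost coboundary in $H\oplus iH$. It remains irreducible too: if $(T_1+iT_2)c$ is a coboundary with $T_1,T_2\in\pi(G)'$, then so are its real and imaginary parts $T_1c$ and $T_2c$.

For every closed invariant subspace $V\ne0$, the almost coboundary $c_V$ is not a coboundary, since $P_V\notin\mathcal I(c)$. So $B^1(\pi|_V)$ is not closed. A trivial representation has $B^1=0$, so $\pi$ has no nonzero invariant vector. By (A), every nonzero subrepresentation of $\pi$ has almost invariant vectors.

Let $f_n:\mathbf R\to\mathbf R$ be continuous and nonzero exactly on $(1-\frac1n,1)$, and put
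$$x_n=f_n(m)\in C^*(G).$$
By (B), no $x_n$ vanishes in a nonzero subrepresentation of $\pi$. Lemma 1 gives an irreducible unitary representation $\sigma$ of $G$ with $f_n(\sigma(m))\neq0$ for all $n$.

Since $f_n(1)=0$, the representation $\sigma$ is nontrivial, and so it has no nonzero invariant vector. By (B) it has almost invariant vectors. Hence $G$ is not WIE.

**(ii)⇒(iii).** By (D), $H=E\oplus N$ is a decomposition of $c$, and any decomposition $H=V\oplus W$ has $V\subset E$. Put $R=E\ominus V=E\cap W$.

The cocycle $c_R$ is irreducible because $R\subset W$. It is an almost coboundary because $R\subset E$, so it is evanescent by (ii). Hence $R=0$, which gives $V=E$ and $W=N$.

**(iii)⇒(i).** Let $\pi$ be a nontrivial irreducible representation with almost invariant vectors. By (A) there is $b\in\overline{B^1(\pi)}\setminus B^1(\pi)$.

This cocycle is irreducible. Indeed, if $0\ne T\in\mathcal I(b)$, then $T^*T\in\mathcal I(b)$ is a nonzero scalar by Schur's lemma, which holds for self-adjoint operators over either field. Then $b$ would be a coboundary.

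Take $e$ from Lemma 2. The cocycle $b\oplus e$ has a decomposition with irreducible part $b$ and evanescent part $e$. Being evanescent, it also has a decomposition with irreducible part zero. So (iii) fails.

Finally, if $G$ is second countable, its irreducible representations are separable. The only other spaces we formed are subspaces, complexifications and countable direct sums. So the proof also applies when all spaces are required to be separable. ∎

**Remark.** Lemma 2 and (D) show more generally that, for every $G$, *an action has almost fixed points if and only if it is a direct summand of an evanescent action.* The cocycle $b\oplus e$ also gives parts (i)–(iii) of [Ma, Theorem B]. Part (iv) of that theorem and Theorem C of [Ma] are separate results, not needed for the main theorem, and we do not reprove them.

## 5. Proofs of the standard facts

These proofs do not use Sections 3 and 4.

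**Proof of (A).** The map $\partial:H\to Z^1(\pi)$ is a continuous linear injection of Fréchet spaces. By the open mapping theorem, its range is closed if and only if its inverse is continuous on that range. This means that $\|\xi\|\le C\sup_{g\in Q}\|\partial\xi(g)\|$ for some constant $C$, some compact set $Q$ and all $\xi$. That is exactly the absence of almost invariant vectors. ∎

**Proof of (B).** The operator $\sigma(m)$ is a self-adjoint contraction, and
$$2\langle(1-\sigma(m))\xi,\xi\rangle=\int_G\|\sigma(g)\xi-\xi\|^2\,m(g)\,dg .$$
So $1$ is not an eigenvalue, and hence not an isolated point of the spectrum. The spectral condition in (B) therefore says that $1$ lies in the spectrum. Equivalently, the integral tends to $0$ along some sequence of unit vectors $\xi_k$. Almost invariant vectors clearly provide such a sequence.

Conversely, take such a sequence and put $d_k(h)=\|\sigma(h)\xi_k-\xi_k\|\le2$. Then $\int d_kf\to0$ whenever $|f|$ is bounded by a multiple of $m$. Such functions $f$ are dense in $L^1(G)$. So the convergence holds for all $f\in L^1(G)$, uniformly on norm-compact sets. Hence
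$$\|\sigma(g)\sigma(m)\xi_k-\xi_k\|\le\int_G d_k(h)\,m(g^{-1}h)\,dh\longrightarrow0$$
uniformly for $g$ in compact sets. Thus the vectors $\sigma(m)\xi_k$ have norms tending to $1$ and are almost invariant. ∎

**Proof of (C).** Let $\sigma$ be irreducible. If it is complex, let $\rho$ be the underlying real representation and let $J$ be multiplication by $i$. If it is real, let $\rho$ be its complexification and let $J$ be complex conjugation.

For a nonzero projection $P\in\rho(G)'$, the self-adjoint operator $P+JPJ^{-1}$ commutes with $G$ and with $J$. By Schur's lemma for $\sigma$ it is a scalar, and this scalar is at least $1$. Summing over three mutually orthogonal such projections would give $3\le2$. So $\rho$ is a sum of at most two irreducible representations.

If $\sigma$ has almost invariant vectors but no nonzero invariant vector, the same holds for $\rho$, and hence for one of these summands. ∎

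**Proof of (D).** For a finite set $\mathcal F\subset\mathcal I(c)$ and $t>0$, put
$$a=t\sum_{T\in\mathcal F}T^*T,\qquad u=(1+a)^{-1}a\in\mathcal I(c).$$
Then $u$ is a positive contraction vanishing on $N$. For $T\in\mathcal F$,
$$\|(1-u)T^*\|^2=\|(1+a)^{-1}T^*T(1+a)^{-1}\|\le 1/t .$$
The ranges of the operators $T^*$, for $T\in\mathcal I(c)$, span a dense subspace of $E$. So $u\to P_E$ strongly as $\mathcal F$ increases and $t\to\infty$.

The restrictions $u|_E$ lie in the left ideal $\mathcal I(c_E)$ and tend to the identity, so $c_E$ is evanescent. Since $\|u\|\le1$ and $c$ maps compact sets to compact sets, the coboundaries $uc$ tend to $c_E$ uniformly on compact sets. So $c_E$ is an almost coboundary.

If $S\in\mathcal I(c_N)$, then $SP_N\in\mathcal I(c)$ vanishes on $N$, so $S=0$. Thus $c_N$ is irreducible.

Finally, if $c_V$ is evanescent, then $P_V$ is a weak limit of elements of $\mathcal I(c)$. So $P_V$ vanishes on $N$, that is, $V\subset E$. ∎
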